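\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\let\e\varepsilon

\title{Blind Deblurring of Bar Codes under Symmetric Blur\\ of Arbitrary Size and Unknown Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a bar code from one blurred and noisy signal when the blurring kernel is known only to be symmetric. In any dimension, all but a vanishing fraction of the bar codes on a grid satisfy a stability estimate whose constant is independent of the size of the code. The kernel enters only through the constant that governs deconvolution with a \emph{known} kernel. When that constant is positive, minimising a total variation energy over bar codes and kernels recovers both, and under noise the number of wrong modules is at most proportional to the noise energy. For Gaussian blur of every width the estimate is optimal up to a dimensional factor, and logarithmically many convex programs achieve the same error bound. In one dimension we also prove exact and stable recovery, for every nonzero symmetric kernel, among bar codes with arbitrary interfaces.
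\end{abstract}

\section{Introduction and notation}

A bar code stores a message in a grid of black and white cells, called modules. The grid is a row for a UPC code and a square for a QR code, and the side of a module is the $X$-dimension. A scanner sees the code through a blurring kernel whose size and shape depend on the optics and on the distance to the label. We address the following question: \emph{can a bar code be read stably from one noisy signal when the kernel is unknown and much wider than the $X$-dimension?}

Total variation (TV) minimisation \cite{ROF} was analysed for bar codes by Esedo\=glu \cite{Ese}, who proved uniqueness for Gaussian kernels of unknown width and amplitude. Choksi and van Gennip \cite{CvG} asked when the minimiser is exactly the underlying bar code. They gave sufficient conditions for noiseless signals and hat kernels of radius at most the $X$-dimension, or half of it for their deconvolution functionals. They expected recovery to persist for much larger blur, and pointed out that in practice the shape of the kernel is unknown too. Later guarantees treat a known Gaussian with noise \cite{ES}, two dimensional codes with a known kernel \cite{CvGO}, and UPC codes with approximately known Gaussian parameters \cite{ISW}. The recent regularisation theory in \cite{DHL} also concerns a Gaussian model. Methods which estimate the whole kernel perform well in experiments \cite{vGAGC,Rioux}, but we know of no recovery theorem for them. For grey images, joint minimisation over image and kernel \cite{CW} is known to favour the wrong answer, namely no blur at all \cite{Levin}.

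Three results from outside the bar code literature are relevant. Gamboa and Gassiat \cite{GG} consistently estimate a fixed filter with discrete input as the sample grows. Ahmed, Recht and Romberg \cite{ARR} recover a randomly coded message when the filter lies in a known subspace of small dimension. Closest to our approach, Hayes, Lim and Oppenheim \cite{HLO} observed that symmetric blur preserves the Fourier phase modulo $\pi$. They showed that the exact phase determines a finite sequence, up to scale, if its polynomial has no reciprocal zeros. That reconstruction is sensitive to noise, increasingly so for longer sequences \cite{EL}. Our main point is that for almost all \emph{binary} arrays this loss of stability disappears.

We now fix notation, taking the $X$-dimension as the unit of length. Let $d\ge1$, $n\ge3$, $N=n^d$ and $\Omega=(-\frac n2,\frac n2)^d$. Let $\Lambda$ be the set of centres of the $N$ unit cubes which tile $\Omega$. For $x\in\R^\Lambda$ put
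\[
z_x:=\sum_{j\in\Lambda}x_j\,\chi_{j+[-\frac12,\frac12]^d},
\qquad\text{and let}\qquad
\B_n:=\{z_x:x\in\{0,1\}^\Lambda\}.
\]
The class $\K$ of kernels consists of \emph{all} finite real measures on $\R^d$ which are invariant under $t\mapsto-t$. No sign, mass or support is prescribed. The observed signal is
\[
f=\phi*z+\eta,\qquad z\in\B_n,\quad \phi\in\K,\quad \eta\in L^2(\R^d),
\]
and we consider the blind deconvolution functional
\[
F(u,\psi):=\int_\Omega|\nabla u|+\lambda\|\psi*u-f\|_{L^2}^2,\qquad \psi\in\K .
\]

Let $T=[-\pi,\pi]^d$, let $\hat\phi(\xi)=\int e^{-i\xi\cdot t}\,d\phi(t)$, and let $b(\xi)=\prod_i\frac{\sin(\xi_i/2)}{\xi_i/2}$. Define
\[
W_\phi(\theta):=\sum_{m\in\Z^d}(b\hat\phi)^2(\theta+2\pi m),\qquad
\kappa(\phi):=\min_T\sqrt{W_\phi}.
\]
By Plancherel's theorem, $\kappa$ is the best constant in $\|\phi*z_x\|_{L^2}\ge\kappa\|z_x\|_{L^2}$ over all $n$ and all real $x$. It therefore measures the conditioning of deconvolution when $\phi$ is known. For the Gaussian of standard deviation $\sigma$,
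\begin{equation}\label{eq:gauss}
(2/\pi)^{2d}e^{-d\pi^2\sigma^2}\le\kappa^2\le W_\phi(\pi,\dots,\pi)\le e^{-d\pi^2\sigma^2}.
\end{equation}
The transform of the one dimensional hat kernel of radius $\sigma$ vanishes only at the nonzero multiples of $2\pi/\sigma$, so it has $\kappa>0$ unless $\sigma\in\{2,3,\dots\}$.

Finally, let $z^c=\chi_\Omega-z$ be the negative of $z$, and set
\[
\err(u,z):=\min\bigl\{\|u-z\|_{L^1},\ \|u-z^c\|_{L^1}+\log N\bigr\}.
\]
This counts wrong modules, with an extra charge for exchanging black and white. For $u\in\B_n$, the inequality $\err(u,z)<1$ forces $u=z$.

\begin{theorem}\label{thm:main}
There are a constant $C_0=C_0(d)$ and sets $\B_n^*\subset\B_n$, with $|\B_n^*|/|\B_n|\to1$, such that the following hold for every $z\in\B_n^*$ and every $\phi\in\K$ with $\kappa=\kappa(\phi)>0$.
\begin{enumerate}
\item For all $u\in\B_n$ and all $\psi\in\K$,
\begin{equation}\label{eq:main}
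\err(u,z)\le C_0\,\kappa^{-2}\,\|\psi*u-\phi*z\|_{L^2}^2 .
\end{equation}
\item Let $\lambda\ge8dC_0\kappa^{-2}$. Every $(u,\psi)\in\B_n\times\K$ with $F(u,\psi)\le F(z,\phi)$ satisfies
\[
\err(u,z)\le8C_0\,\kappa^{-2}\|\eta\|_{L^2}^2 .
\]
In particular $u=z$ if $\|\eta\|_{L^2}^2<\kappa^2/(8C_0)$. If $\eta=0$, then $(z,\phi)$ is the unique minimiser of $F$ over $\B_n\times\K$.
\end{enumerate}
\end{theorem}

The set $\B_n^*$ is chosen before the kernel and the noise. Both may depend on $z$, and the kernel may be wider than the whole code. Noise of energy $\e\kappa^2N$ corrupts a fraction $O(\e)$ of the modules, up to taking the negative, however large the code is.

The functional $F$ is not convex. When $\hat\phi>0$ on $T$, as for every Gaussian, it can be replaced by convex problems. Give $T$ the normalised Lebesgue measure, write $\|\cdot\|_p$ for the norms of $L^p(T)$ and $\ell^p(\Lambda)$, and put
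\[
\hat y(\theta):=\sum_{j\in\Lambda}y_je^{-ij\cdot\theta}.
\]
Let $\sgn w=w/|w|$, with $\sgn0=1$. Given $f$ and $\delta\ge0$, set
\[
\Theta:=\sgn\hat f\ \text{ on }T,\qquad
\mathcal C_\delta:=\bigl\{y\in[0,1]^\Lambda:\|\im(\overline\Theta\hat y)\|_2\le\delta\bigr\}.
\]
Let $y^0$ maximise $\re\int_T\overline\Theta\hat y$ over $\mathcal C_\delta$. For $t\ge0$, let $x^t$ be a nearest point to $y^t$ in $\{0,1\}^\Lambda$, and let $y^{t+1}$ minimise $\|y-x^t\|_1$ over $\mathcal C_\delta$.

\begin{theorem}\label{thm:alg}
There are $c,C>0$, depending only on $d$, such that the sets $\B_n^*$ can be chosen to have the following further property. Let $z=z_x\in\B_n^*$, $\phi\in\K$ and $\kappa_0:=\min_Tb\hat\phi>0$. If $\|\eta\|_{L^2}/\kappa_0\le\delta\le c\sqrt N$, then
\[
\|x^t-x\|_1\le C\delta^2\qquad\text{for all }t\ge\log_2N .
\]
\end{theorem}

In one dimension we can also let the competitors leave the grid, as in \cite{CvG}, and drop the condition $\kappa>0$. Let $\B$ be the set of all $u\in BV(\R;\{0,1\})$ which vanish outside $\Omega$. Number the modules from left to right, and put $p(w)=\sum_{j=1}^nx_jw^{j-1}$ and $p^*(w)=w^{n-1}p(1/w)$.

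\begin{theorem}\label{thm:free}
Let $d=1$, and let $z=z_x\in\B_n$ have $x_1=x_n=1$.
\begin{enumerate}
\item Suppose that $p$ and $p^*$ are coprime and that $z$ has a bar of width at least $2$. For every nonzero $\phi\in\K$ there is $C_1=C_1(z,\phi)$ with the following property. If $\lambda\ge C_1$ and $\lambda\|\eta\|_{L^2}^2<1$, then for every $(u,\psi)\in\B\times\K$ with $F(u,\psi)\le F(z,\phi)$, the code $u$ has as many bars as $z$ and
\[
\|u-z\|_{L^1}\le C_1\|\eta\|_{L^2}.
\]
If $\eta=0$, then $(z,\phi)$ is the unique minimiser of $F$ over $\B\times\K$.
\item Among the codes with $x_1=x_n=1$, the fraction which satisfy these two hypotheses tends to $1$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness]
(i) Some codes must be excluded. Let $n$ be odd and $x_j=x_{-j}$. Then the central module $u$ and the kernel $\psi=\phi*\sum_jx_j\delta_j\in\K$ give $\psi*u=\phi*z$.

(ii) The negative must appear in $\err$. Let $G$ be the uniform probability density on a centred cube of side $\sqrt n$, and let $\psi=2\phi*G-\phi$. Then $\psi*z^c-\phi*z=\phi*(2G*z^c-\chi_\Omega)$. For fixed $\phi$ and random $z$, this has expected squared norm $o(N)$.

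(iii) For Gaussians of every width, the constant in \eqref{eq:main} is optimal up to a factor depending on $d$, even if $\psi=\phi$ is imposed. Indeed, for fixed $L$ almost all large codes contain a chequerboard block of side $L$. Inverting it gives $\err(u,z)=L^d$. The quantity $L^{-d}\|\phi*(u-z)\|^2_{L^2}$ is a Fej\'er mean of $W_\phi$, and tends to $W_\phi(\pi,\dots,\pi)$ as $L\to\infty$. Now use \eqref{eq:gauss}.
\end{remark}

We end the section with the limitations of the results and an outline of the method. Theorems \ref{thm:main} and \ref{thm:alg} assume that the grid is known. Their constants come from a compactness argument and are not explicit. There the grid does the regularising, and the TV term only has to be controlled. In Theorem \ref{thm:free} the proof relies on the TV term, and the hypotheses can be checked by Euclid's algorithm, but the constant depends on the code. The results of \cite{CvG}, which cover every code under small blur, are not special cases of ours.

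The estimate \eqref{eq:main} follows from a stability inequality for the Fourier phase, which we prove separately for competitors near to and far from $z$. The main step concerns the far ones. Near a random frequency, the transform of a random code looks like a Gaussian entire function. We show that any competitor with the same phase is, in that limit, a constant multiple of this function. The competitor is thus close to the output of a short filter, plus a term of small entropy. There are few such filters, and only trivial ones produce a binary output.

\section{Proofs of the Theorems}

\subsection{Reduction to the Fourier phase}

Until Section \ref{sec:free}, $x$ is uniformly distributed on $\{0,1\}^\Lambda$, and $s=2x-1$ is the corresponding vector of independent signs. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$'', and always take $n$ large. Positive constants $c,C$ depend only on $d$ and may change from line to line. Besides the inequalities of Hoeffding and Khintchine, we use two concentration results \cite{Ledoux}.
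\begin{itemize}
\item (Talagrand) If $\Phi$ is convex and $L$-Lipschitz on $\ell^2(\Lambda)$, then $\Prob(|\Phi(s)-\E\Phi(s)|>t)\le Ce^{-ct^2/L^2}$.
\item (Hamming concentration) If a set of sign vectors has probability at least $\frac12$, then $s$ lies within Hamming distance $tN$ of it with probability at least $1-Ce^{-ct^2N}$.
\end{itemize}
Let
\[
D(\theta):=\sum_{j\in\Lambda}e^{-ij\cdot\theta}=\prod_i\frac{\sin(n\theta_i/2)}{\sin(\theta_i/2)},
\]
so that $\hat x=(\hat s+D)/2$. On $T$ we have $|D(\theta)|\le\prod_i\pi/|\theta_i|$. Hence, by periodicity of $|D|$,
\begin{equation}\label{eq:D}
\int_T|D(2\theta)|^{1/2}=\int_T|D(\theta)|^{1/2}\le C .
\end{equation}

For $p,q\in\C$ let
\[
\ell(p,q):=\min_{|\nu|=1}\bigl((\im\bar\nu p)^2+(\im\bar\nu q)^2\bigr)^{1/2}.
\]
This is the least singular value of the real $2\times2$ matrix with columns $p,q$. It is therefore even and $1$-Lipschitz in $q$, and for $0\le t\le1$,
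\begin{equation}\label{eq:ell}
\ell(p,tq)\le\ell(p,q)\le2\ell(p,p+q),\qquad |\im(p\bar q)|\le\ell(p,q)(|p|+|q|).
\end{equation}
For functions $P,Q$ on $T$ and for $y\in\R^\Lambda$ define
\[
\Delta(P,Q):=\|\ell(P,Q)\|_2,\qquad R(x,y):=\|\im(\hat x\,\overline{\sgn\hat y})\|_2 .
\]

\begin{lemma}\label{lem:phase}
For all $\phi,\psi\in\K$ and $y\in\R^\Lambda$, we have $\|\psi*z_y-\phi*z_x\|_{L^2}\ge\kappa(\phi)R(x,y)$ and $R(x,y)\ge\Delta(\hat x,\hat y)$.
\end{lemma}

\begin{proof}
At $\xi=\theta+2\pi m$, the transform of $\psi*z_y-\phi*z_x$ equals
\[
\pm b(\xi)\bigl(\hat\psi(\xi)\hat y(\theta)-\hat\phi(\xi)\hat x(\theta)\bigr).
\]
Both $\hat\psi$ and $\hat\phi$ are real. Multiply by $\overline{\sgn\hat y(\theta)}$, keep the imaginary part, and apply Plancherel's theorem. For the second inequality take $\nu=\sgn\hat y$ in the definition of $\ell$.
\end{proof}

The next lemma says that the phase of $\hat x$ is unlikely to match a phase prescribed in advance.

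\begin{lemma}\label{lem:fixed}
Let $\nu,w$ be deterministic measurable functions on $T$ with $|\nu|=1$ and $0\le w\le\tau$. Suppose that $w(\theta)=0$ whenever $|D(2\theta)|>N/2$. With probability at least $1-C\exp(-cN\|w\|_2^2/\tau^2)$,
\[
\int_Tw^2|\im(\bar\nu\hat x)|\ge c\sqrt N\|w\|_2^2
\qquad\text{and}\qquad
\|w\hat s\|_2\le2\sqrt N\|w\|_2 .
\]
\end{lemma}

\begin{proof}
If $w(\theta)>0$ and $\nu(\theta)=e^{ia}$, the variance of $\im(\bar\nu\hat s)$ is
\[
\sum_j\sin^2(j\cdot\theta+a)\ge\tfrac12(N-|D(2\theta)|)\ge N/4 .
\]
Adding a constant to a symmetric random variable does not decrease its mean modulus. Khintchine's inequality thus gives $\E|\im(\bar\nu\hat x)|\ge c\sqrt N$. Also $\E\|w\hat s\|_2^2=N\|w\|_2^2$. The two left hand sides in the lemma are convex in $s$, with Lipschitz constants at most $\tau\|w\|_2$ and $\tau$. Apply Talagrand's inequality.
\end{proof}

We also need to count vectors with concentrated spectrum. For $A>0$ let $\W(A)$ be the set of $w\in\R^\Lambda$ of the form $w_j=\re\int_Th(\theta)e^{ij\cdot\theta}$ with $\|h\|_1\le A$. The following is an instance of Maurey's empirical method (cf.\ \cite{RV}), proved in Appendix \ref{app:net}.

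\begin{lemma}\label{lem:net}
For every integer $m\ge1$ there is a set $\W_m(A)\subset\R^\Lambda$ with at most $(C(1+N/m))^m$ elements and the following property. For all $w\in\W(A)$ and $t>0$, some $w'\in\W_m(A)$ satisfies
\[
\#\{j:|w_j-w'_j|>t\}\le2N\exp(-cmt^2/A^2).
\]
\end{lemma}

\subsection{Competitors near the bar code}

We allow grey competitors here, since Theorem \ref{thm:alg} needs them. Let $k_*=\lceil(\log N)^2\rceil$.

\begin{prop}\label{prop:local}
There are $\alpha_0\in(0,1)$ and $c>0$, depending only on $d$, such that whp the following hold for all integers $1\le k\le\alpha_0N$ and all $y\in[0,1]^\Lambda$ with $\|y-x\|_1\le k$.
\begin{enumerate}
\item If $\|y-x\|_2^2\ge k/16$, then $\Delta(\hat x,\hat y)^2\ge ck$.
\item If $\|y-x\|_2^2\ge k/16$ or $k\le k_*$, then $\Delta(\hat x,D-\hat y)^2\ge ck$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $e=y-x$, so that $\|e\|_2^2\le\|e\|_1\le k$. Let $U=0$ in part 1 and $U=D$ in part 2. By \eqref{eq:ell} and the evenness of $\ell$, it suffices to prove $\Delta(\hat x,\hat e-U)^2\ge ck$. Set
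\[
\alpha=k/N,\qquad\tau=(kN)^{1/4},\qquad
Z=\{\theta\in T:|D(\theta)|>\tau\text{ or }|D(2\theta)|>\tau\}.
\]
Then $N^{1/4}\le\tau\le\sqrt N$, and \eqref{eq:D} gives $|Z|\le CN^{-1/8}\le C\alpha^{1/8}$. For $V\in L^2(T)$ write
\[
[V]:=\|\chi_{Z^c}\min(|V|,2\tau)\|_2 .
\]

\emph{Step 1. Whp, $[\hat e-U]^2\ge c_1k$ in all the cases considered, where $c_1=2^{-23}$.}

First let $k\le k_*$. Then $|\hat e|\le k\le\tau$, so $[\hat e-U]=\|\chi_{Z^c}(\hat e-U)\|_2$. If $U=0$, its square is at least $k/16-k^2|Z|\ge k/32$. If $U=D$, let $a=n^{-1/8}$. On $[a,2a]^d$, both $|D(\theta)|$ and $|D(2\theta)|$ are at most $\pi^dN^{1/8}\le\tau$. This cube therefore lies in $Z^c$, and the integral of $D^2$ over it is at least $ca^{-d}=cN^{1/8}$. Hence $[\hat e-D]\ge cN^{1/16}-\sqrt k\ge\sqrt k$.

Now let $k>k_*$, and suppose that $[\hat e-U]^2<c_1k$. The set $L=Z\cup\{|\hat e|>\tau\}$ has measure at most $C\alpha^{1/8}+k/\tau^2\le C\alpha^{1/8}$. Write
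\[
\hat e=U\chi_{Z^c}+h+r,\qquad
h=\hat e\chi_L-U\chi_{L\setminus Z},\qquad r=(\hat e-U)\chi_{L^c}.
\]
Then $\|r\|_2^2<c_1k$. Since $|U|\le|\hat e|$ on $L\setminus Z$,
\[
\|h\|_1\le2\int_L|\hat e|\le A:=C\sqrt k\,\alpha^{1/16}.
\]
Taking real parts of Fourier coefficients gives $e=e^0+w+r'$ on $\Lambda$. Here $e^0$ depends only on $n,k,U$, while $w\in\W(A)$ and $\|r'\|_2^2<c_1k$. At most $k/512$ entries of $r'$ exceed $1/128$ in modulus.

Apply Lemma \ref{lem:net} with $m=\lceil k\alpha^{1/16}\rceil$ and $t=1/128$. If $\alpha_0$ is small, the number of badly approximated entries is at most $2N\exp(-c\alpha^{-1/16})\le k/512$. Also, using $k>k_*$,
\[
\log|\W_m(A)|\le(k\alpha^{1/16}+1)\log(C\alpha^{-17/16})\le k/1024 .
\]
So some vector $v$ in the deterministic set $e^0+\W_m(A)$ satisfies $|v_j-e_j|\le1/64$ for all but $k/256$ indices.

Such a vector predicts too many bits of $x$. The entries with $|e_j|\le1/32$ contribute at most $k/32$ to $\|e\|_2^2$. As $|e_j|\le1$, at least $k/32$ entries have $|e_j|>1/32$. Thus $S=\{j:|v_j|>1/64\}$ has at least $k/64$ elements. For all but $k/256\le|S|/4$ of them, $e_j$ is nonzero and has the sign of $v_j$. Since $y_j\in[0,1]$, this forces $s_j=-\sgn v_j$. For fixed $v$, that event has probability at most $e^{-|S|/8}\le e^{-k/512}$. The total probability of failure is at most $2\sum_{k>k_*}e^{-k/1024}\to0$.

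\emph{Step 2. Passage from $[\,\cdot\,]$ to $\Delta$.}

Fix a deterministic $V$ with $[V]^2\ge c_1k/4$. Put $w=\chi_{Z^c}\min(|V|,2\tau)$ and $\nu=\sgn V$. By \eqref{eq:ell},
\[
\int_Tw^2|\im(\bar\nu\hat x)|\le\Delta(\hat x,V)\,\|w(|\hat x|+w)\|_2 .
\]
On the event of Lemma \ref{lem:fixed}, the last norm is at most $4\sqrt N\|w\|_2$, because $|D|\le\tau\le\sqrt N$ on $Z^c$. Hence, for some $c_2>0$,
\begin{equation}\label{eq:V}
\Delta(\hat x,V)\ge c_2[V]
\end{equation}
except with probability $C\exp(-ck\alpha^{-1/2})$.

Let $q$ be a large integer, depending only on $c_1$ and $c_2$. Round each entry of $e$ towards zero to a multiple of $1/q$. The result $e'$ satisfies $\|e'\|_1\le k$ and $\|e-e'\|_2^2\le k/q$. The number of possible $e'$ is at most $\binom{2N+qk}{qk}\le(C/\alpha)^{qk}$. For $\alpha_0$ small, a union bound shows that \eqref{eq:V} holds for every $V=\hat e'-U$ with $[V]^2\ge c_1k/4$, except with probability $Ce^{-c\sqrt{kN}}$. The sum of these probabilities over $k$ tends to zero.

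Both sides of \eqref{eq:V} are Lipschitz in $V\in L^2(T)$. Step 1 therefore gives
\[
\Delta(\hat x,\hat e-U)\ge c_2\bigl(\sqrt{c_1k}-\sqrt{k/q}\bigr)-\sqrt{k/q}\ge c\sqrt k .\qedhere
\]
\end{proof}

\subsection{Competitors far from the bar code}

When $k$ is comparable to $N$, there are too many competitors for the preceding union bound. We reduce their number by looking at frequency windows of size $1/n$.

Let $\mathcal H$ be the space of entire functions on $\C^d$, with locally uniform convergence. For $v\in[-1,1]^\Lambda$ and $\theta\in T$ define $v^\theta\in\mathcal H$ by
\[
v^\theta(t):=N^{-1/2}\,\hat v(\theta+t/n).
\]
We regard $v^\theta$ as a random function, with $\theta$ uniform on $T$. By Parseval's identity,
\begin{equation}\label{eq:growth}
\int_T|v^\theta(t)|^2\le\frac1N\sum_je^{2j\cdot\im t/n}
\ \longrightarrow\ \Sigma(t)^2:=\int_{[-\frac12,\frac12]^d}e^{2a\cdot\im t}\,da ,
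\end{equation}
locally uniformly in $t$. By the mean value inequality and Montel's theorem, the laws of all the $v^\theta$ form a tight family.

Let $\Gamma$ be the centred complex Gaussian entire function with
\[
\E\,\Gamma(t)\Gamma(t')=0,\qquad
\E\,\Gamma(t)\overline{\Gamma(t')}=\int_{[-\frac12,\frac12]^d}e^{-ia\cdot(t-\bar t')}\,da .
\]
Its variance at $t$ is exactly $\Sigma(t)^2$. The next lemma is a functional form of the Salem--Zygmund central limit theorem; compare \cite{AP}.

\begin{lemma}\label{lem:clt}
Let $\mu_x$ be the law of $s^\theta$ for fixed $x$. The Prokhorov distance from $\mu_x$ to the law of $\Gamma$ tends to zero in probability.
\end{lemma}

\begin{proof}
Fix $\theta,\theta'$ with $\theta_1,\theta_1',\theta_1\pm\theta_1'\notin\pi\Z$, and let $s$ be random. Then
\[
\E\,s^\theta(t)\overline{s^\theta(t')}=N^{-1}D((t-\bar t')/n)
\]
tends to the covariance of $\Gamma$, and likewise for $\theta'$. All the other second moments have the form $N^{-1}D(\xi+O(1/n))$ with $\xi\in\{2\theta,2\theta',\theta\pm\theta'\}$, and tend to zero. By Lindeberg's theorem and tightness, $(s^\theta,s^{\theta'})$ converges in law to two independent copies of $\Gamma$. For bounded continuous $\Psi$, dominated convergence now shows that the mean of $\int\Psi\,d\mu_x$ tends to $\E\Psi(\Gamma)$ and that its variance tends to zero. Apply this to a countable family of $\Psi$ which determines weak convergence.
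\end{proof}

Call a deterministic sequence of messages $x$, with $n\to\infty$, \emph{typical} if $\mu_x$ converges to the law of $\Gamma$. We shall use Lemma \ref{lem:clt} as follows. Suppose that for each $i\ge1$ a property $\mathcal P_i$ of $x$ does not hold whp. Then there is a typical sequence whose $i$-th term violates $\mathcal P_i$.

\begin{lemma}[Rigidity of the phase]\label{lem:rigid}
Let $x$ run through a typical sequence. Let $y\in[0,1]^\Lambda$ satisfy $\Delta(\hat x,\hat y)=o(\sqrt N)$, and put $v=2y-1$. Along a subsequence, $(s^\theta,v^\theta)$ converges in law to $(\Gamma,\gamma\Gamma)$. Here $\gamma$ is a real random variable, independent of $\Gamma(0)$, with $\E\gamma^2\le1$.
\end{lemma}

\begin{proof}
By tightness we may assume convergence to a pair $(\Gamma,G)$. By \eqref{eq:growth}, $\E|G(t)|^2\le\Sigma(t)^2$. The law of the pair is invariant under real translations, since for real $t$ the laws of $\theta$ and $\theta+t/n$ differ by $O(1/n)$ in total variation.

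By \eqref{eq:ell}, $\|\im(\hat x\bar{\hat y})\|_1=o(N)$. Since $D/\sqrt N\to0$ in measure, it follows that $\im(\hat s\bar{\hat v})/N\to0$ in measure. Thus $\Gamma(0)\overline{G(0)}$ is real almost surely. By invariance and continuity, $\Gamma\overline G$ is almost surely real on all of $\R^d$.

Fix $a\in\R^d\setminus\{0\}$. For $\zeta\in\C$ put $P(\zeta)=\Gamma(\zeta a)$ and $Q(\zeta)=G(\zeta a)$, and write $P^\sharp(\zeta)=\overline{P(\bar\zeta)}$. The identity
\begin{equation}\label{eq:sharp}
QP^\sharp=Q^\sharp P
\end{equation}
holds on $\R$, and hence on $\C$.

Almost surely $P$ and $P^\sharp$ have no common zero. To see this we use Bulinskaya's lemma \cite[Proposition 6.11]{AW}: a $C^1$ random map from an open subset of $\R^p$ to $\R^q$, with $q>p$ and locally bounded one-point densities, almost surely has no zero. It applies to $P:\R\to\C$. It also applies to $\zeta\mapsto(P(\zeta),P(\bar\zeta))\in\C^2$ on $\C\setminus\R$. This Gaussian vector is nondegenerate, because the exponentials with frequencies $\zeta a$ and $\bar\zeta a$ are linearly independent on the unit cube.

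By \eqref{eq:sharp}, the quotient $H=Q/P=Q^\sharp/P^\sharp$ is therefore entire. The variable $P(\zeta)/\Sigma(\zeta a)$ is a standard complex Gaussian, so
\[
\E\log^+|H(\zeta)|\le\E\frac{|Q(\zeta)|}{\Sigma(\zeta a)}+\E\log^+\frac{\Sigma(\zeta a)}{|P(\zeta)|}\le C
\qquad\text{for all }\zeta\in\C .
\]
By Fatou's lemma, the means of $\log^+|H|$ are almost surely bounded along some sequence of circles, centred at $0$, with radii tending to infinity. As $\log^+|H|$ is subharmonic, the Poisson inequality shows that $H$ is bounded. It is thus equal to the real constant $\gamma:=G(0)/\Gamma(0)$. Letting $a$ range over the nonzero rational vectors gives $G=\gamma\Gamma$.

The variable $\gamma$ is unchanged by real translations of $(\Gamma,G)$. Hence, for bounded measurable $\Phi$ and $\Psi$, the expectation $\E[\Phi(\gamma)\Psi(\Gamma(t))]$ does not depend on $t\in\R^d$. The stationary Gaussian field $\Gamma|_{\R^d}$ is ergodic, since its covariance tends to zero at infinity. Averaging over large cubes shows that the expectation equals $\E\Phi(\gamma)\,\E\Psi(\Gamma(0))$. This proves independence, and then $\E\gamma^2=\E|G(0)|^2\le1$.
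\end{proof}

We next turn this into a statement at finite $n$, in the format of an arithmetic regularity lemma \cite{GT}. Given $\e>0$ and a function $\beta:\mathbb N\to(0,1)$, divide $T$ into $\lceil\beta(M)n\rceil^d$ congruent cubes. Let $\mathcal G_M$ be the set of even functions which are constant on each cube and take values in $\frac\e2\Z\cap[-M,M]$.

\begin{lemma}\label{lem:decomp}
For every $\e$ and $\beta$ there is $\delta_0>0$ such that whp the following holds. If $y\in[0,1]^\Lambda$ and $\Delta(\hat x,\hat y)\le\delta_0\sqrt N$, then for some integer $1\le M\le1/\delta_0$ the vector $v=2y-1$ satisfies
\[
\hat v=g\hat s+r+h,\qquad g\in\mathcal G_M,\quad\|r\|_2\le\e\sqrt N,\quad\|h\|_1\le\beta(M)\sqrt N .
\]
\end{lemma}

\begin{proof}
Otherwise there is a typical sequence whose $i$-th term has a counterexample $y$ for $\delta_0=1/i$. Pass to the subsequence of Lemma \ref{lem:rigid}, and choose $M$ with $\E(|\gamma|-M)_+^2<\e^2/4$. We construct the decomposition with this $M$ for all large $i$, which is a contradiction.

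On each cube $I$ of the partition, let $\tilde g$ be a real constant which minimises $\sup_I|\hat v-\tilde g\hat s|$. Since $v$ and $s$ are real, we may take $\tilde g$ even. With $K=2\pi/\beta(M)$,
\[
N^{-1/2}|\hat v-\tilde g\hat s|(\theta)\le\inf_{a\in\R}\ \sup_{t\in[-K,K]^d}|v^\theta(t)-as^\theta(t)| .
\]
The right hand side is an upper semicontinuous function of $(s^\theta,v^\theta)$ which vanishes at $(\Gamma,\gamma\Gamma)$. It therefore tends to zero in measure. As $\Gamma(0)\ne0$ almost surely, $(\tilde g,\hat s/\sqrt N)$ converges in law to $(\gamma,\Gamma(0))$.

Clip $\tilde g$ to $[-M,M]$ and round towards zero to obtain $g\in\mathcal G_M$. Put $\omega=(\hat v-g\hat s)/\sqrt N$. Then $\|\omega\|_2\le1+M$, and $|\omega|$ is bounded by a function which converges in law to
\[
Y=\bigl((|\gamma|-M)_++\e/2\bigr)|\Gamma(0)|,\qquad\text{where }\E Y^2<\e^2 .
\]
Let $B=(1+M)^2/\beta(M)$. Take $r=\sqrt N\omega\chi_{\{|\omega|\le B\}}$ and $h=\sqrt N\omega\chi_{\{|\omega|>B\}}$. Then $\|h\|_1\le\beta(M)\sqrt N$, and $\limsup\|r\|_2^2/N\le\E\min(Y,B)^2<\e^2$.
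\end{proof}

To use the fact that the competitor is binary, we need a weak form of the theorem of Friedgut, Kalai and Naor \cite{FKN}.

\begin{lemma}\label{lem:fkn}
Let $Y=a_0+\sum_{i\ge1}a_is_i$ be a finite sum with real coefficients and independent uniform signs. Let $\zeta=\min(1,||Y|-1|)$. If $\E\zeta\le t$ and $t$ is sufficiently small, then for some $p\ge0$,
\[
(|a_p|-1)^2+\sum_{i\ne p}a_i^2\le C\sqrt t .
\]
\end{lemma}

\begin{proof}
Let $S=\E Y^2=\sum_{i\ge0}a_i^2$. Since $\E Y^4\le3S^2$, the Paley--Zygmund inequality gives $\Prob(Y^2\ge S/2)\ge1/12$. But $\Prob(|Y|>2)\le t$, so $S\le8$. By Khintchine's inequality, $\E Y^8\le C$. Therefore
\[
(S-1)^2+4\sum_{i<l}a_i^2a_l^2=\E(Y^2-1)^2\le\E\bigl[\zeta(1+|Y|)^4\bigr]\le C\sqrt t .
\]
Choose $p$ with $|a_p|$ maximal, and use $2\sum_{i<l}a_i^2a_l^2\ge S(S-a_p^2)$.
\end{proof}

\begin{prop}\label{prop:global}
For every $\alpha>0$ there is $\delta>0$ such that whp every $y\in\{0,1\}^\Lambda$ with $R(x,y)\le\delta\sqrt N$ differs from $x$, or from $1-x$, in at most $\alpha N$ entries.
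\end{prop}

\begin{proof}
We may assume that $\alpha$ is small. Fix $\e$ much smaller than $\alpha^8$. On $\R^\Lambda$ we use the metric
\[
\rho(a,a')=\frac1N\sum_j\min(1,|a_j-a'_j|)\le\frac{\|a-a'\|_2}{\sqrt N}.
\]
For $g\in\mathcal G_M$, the coefficients $g_l=\int_Tg(\theta)e^{il\cdot\theta}$, $l\in\Z^d$, are real and satisfy $g_l=g_{-l}$. Put $(g*s)_j=\sum_{i\in\Lambda}g_{j-i}s_i$. This operator has norm at most $M$ on $\ell^2(\Lambda)$. With $\beta=\beta(M)$, let $\mathcal N_M=\W_{\lceil\beta N\rceil}(\beta\sqrt N)$.

\emph{Step 1. Choice of $\beta$.} For $g\in\mathcal G_M$ and $w\in\mathcal N_M$ consider the four functions
\begin{align*}
\Phi_*(s)&=\rho\bigl(g*s+w,\{-1,1\}^\Lambda\bigr),\\
\Phi_\pm(s)&=\rho(g*s+w,\pm s),\qquad\quad\Phi_0(s)=\rho(g*s+w,w).
\end{align*}
They take values in $[0,1]$. Changing $tN$ signs changes each of them by at most $2(M+1)\sqrt t$. By Hamming concentration, each is within $\e/3$ of its median, and hence within $\e$ of its mean, except with probability $e^{-c(\e,M)N}$. Here $c(\e,M)>0$ does not depend on $\beta$. On the other hand,
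\[
\log|\mathcal G_M|\le C\beta N\log(4M/\e+1),\qquad\log|\mathcal N_M|\le C\beta N\log(C/\beta).
\]
We choose $\beta(M)$ so small that:
\begin{enumerate}
\item[(a)] for each fixed $M$, whp all four functions are within $\e$ of their means, for all $(g,w)\in\mathcal G_M\times\mathcal N_M$;
\item[(b)] every element of $\W(\beta\sqrt N)$ is within $\rho$-distance $2\e$ of $\mathcal N_M$, and $|\mathcal N_M|\le e^{\alpha N}$;
\item[(c)] $|g_l|<\frac12$ for all $g\in\mathcal G_M$ and $|l|_\infty>\e n$.
\end{enumerate}
Condition (b) follows from Lemma \ref{lem:net} once $2e^{-c\e^2/\beta}\le\e$. For (c), integration by parts in one variable gives $|g_l|\le CM\lceil\beta n\rceil/|l|_\infty$.

Let $\delta_0$ be given by Lemma \ref{lem:decomp}, and take $\delta\le\delta_0$. We work on the event of that lemma and the events in (a) for $M\le1/\delta_0$.

\emph{Step 2. The filter is trivial.} Let $y$ be as in the statement, and let $v=2y-1$. By Lemmas \ref{lem:phase} and \ref{lem:decomp} and by (b), there are $M\le1/\delta_0$, $g\in\mathcal G_M$ and $w\in\mathcal N_M$ with
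\begin{equation}\label{eq:near}
\rho(v,g*s+w)\le3\e .
\end{equation}
Since $v$ is a sign vector, $\Phi_*(s)\le3\e$. By (a), the mean of $\Phi_*$ is at most $4\e$.

Keep $g$ and $w$ fixed, and let $s'$ be a fresh vector of independent signs. By Markov's inequality, all but $C\sqrt\e N$ indices $j$ have the following two properties. First, $j+l\in\Lambda$ whenever $|l|_\infty\le\e n$. Second,
\[
Y_j=w_j+\sum_ig_{j-i}s'_i
\]
satisfies the hypothesis of Lemma \ref{lem:fkn} with $t=\sqrt\e$.

For such $j$, one coefficient of $Y_j$ is close to $\pm1$ and all the others are small. By (c), the large one is not $g_l$ with $|l|_\infty>\e n$. Nor is it $g_l$ with $0<|l|_\infty\le\e n$, because $g_{-l}=g_l$ also occurs in the sum. Thus, for all these $j$, it is $g_0$ if $|g_0|>\frac12$, and it is $w_j$ otherwise. In the first case $\E|Y_j-\sgn(g_0)s'_j|\le C\e^{1/8}$. In the second, $\E|Y_j-w_j|\le C\e^{1/8}$.

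Consequently one of $\Phi_+,\Phi_-,\Phi_0$ has mean at most $C\e^{1/8}$. By (a), \eqref{eq:near} and the choice of $\e$,
\[
\min\{\rho(v,s),\ \rho(v,-s),\ \rho(v,w)\}\le\alpha .
\]
The first two alternatives give the conclusion.

\emph{Step 3. The third alternative does not occur.} If $\rho(v,w)\le\alpha$, then $v$ differs from $\sgn w$ in at most $\alpha N$ entries. So $y$ belongs to a deterministic set with at most $\delta_0^{-1}e^{\alpha N}(e/\alpha)^{\alpha N}$ elements. For each $y$ in this set, apply Lemma \ref{lem:fixed} with $\nu=\sgn\hat y$ and with the characteristic function of $\{|D(2\theta)|\le N/2\}$ as weight. It gives $R(x,y)\ge c_3\sqrt N$ except with probability $Ce^{-cN}$, where $c_3,c,C$ do not depend on $\alpha$. As $\alpha$ is small, whp this holds for the whole set. Taking $\delta<c_3$ finishes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:alg}}

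\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Let $\B_n^*$ consist of the $z_x$ for which the conclusions of Propositions \ref{prop:local} and \ref{prop:global} hold, the latter with $\alpha=\alpha_0$. For small $n$ take $\B_n^*$ empty. We claim that
\begin{equation}\label{eq:phase}
R(x,y)^2\ge c\,\err(z_y,z_x)\qquad\text{for all }y\in\{0,1\}^\Lambda .
\end{equation}
This is clear if $y=x$. It is also clear if $R(x,y)>\delta\sqrt N$, since $\err\le N$. Otherwise $y$ or $1-y$ is within Hamming distance $\alpha_0N$ of $x$. In the first case apply Proposition \ref{prop:local}, part 1, with $k=\|y-x\|_1$. In the second apply part 2 to $1-y$, with $k=\max(\|1-y-x\|_1,k_*)$. Since $R(x,y)\ge\Delta(\hat x,\hat y)$, this proves \eqref{eq:phase}. Lemma \ref{lem:phase} now gives \eqref{eq:main}.

For part 2, let $r=\|\psi*u-\phi*z\|_{L^2}$. Changing one module changes the total variation by at most $2d$, and $z$ and $z^c$ have the same total variation in $\Omega$. Also $\|\psi*u-f\|_{L^2}^2\ge r^2/2-\|\eta\|_{L^2}^2$. Hence $F(u,\psi)\le F(z,\phi)$ and \eqref{eq:main} imply
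\[
\tfrac12\lambda r^2\le2d\,\err(u,z)+2\lambda\|\eta\|_{L^2}^2\le\tfrac14\lambda r^2+2\lambda\|\eta\|_{L^2}^2 .
\]
So $r^2\le8\|\eta\|_{L^2}^2$, and \eqref{eq:main} gives the error bound. If $\eta=0$, then $u=z$ and $(\psi-\phi)*z=0$. As $\hat z\ne0$ almost everywhere, $\psi=\phi$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:alg}.}
On $T$ we have $\Theta=\sgn(\hat x+E)$, where $E=\hat\eta/(b\hat\phi)$ satisfies $\|E\|_2\le\delta$. Hence $x\in\mathcal C_\delta$. Taking $\nu=\Theta$ in the definition of $\ell$ gives
\begin{equation}\label{eq:feasible}
\Delta(\hat x,\hat y)^2\le2\delta^2\qquad\text{for all }y\in\mathcal C_\delta .
\end{equation}

We first show that, for some $c>0$, whp $\|y^0-x\|_2^2\le\alpha_0N/8$ for all choices of $E$, $\delta$ and $y^0$ with $\|E\|_2\le\delta\le c\sqrt N$. If not, there is a typical sequence of counterexamples with $\delta=o(\sqrt N)$. Apply Lemma \ref{lem:rigid} to $y^0$, and put $v=2y^0-1$. The functions $D/\sqrt N$ and $E/\sqrt N$ tend to zero in measure, and $\Gamma(0)\ne0$ almost surely. Therefore $\Theta-\sgn\hat s\to0$ in $L^2(T)$. By the maximality of $y^0$, and since the integrands below are bounded in $L^2(T)$,
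\[
0\le N^{-1/2}\re\int_T\overline\Theta(\hat v-\hat s)\ \longrightarrow\ (\E\gamma-1)\,\E|\Gamma(0)| .
\]
Thus $\E\gamma\ge1\ge\E\gamma^2$, which forces $\gamma=1$. Fatou's lemma gives $\liminf\|v+s\|_2^2/N\ge4$. By the parallelogram law $\|v-s\|_2^2=o(N)$, a contradiction. We remove the exceptional codes from $\B_n^*$.

Let $k_t=\|x^t-x\|_1$. Each wrongly rounded entry has $|y^t_j-x_j|\ge\frac12$, so $k_t\le4\|y^t-x\|_2^2$. In particular $k_0\le\alpha_0N/2$.

Suppose that $k_t\le\alpha_0N/2$. Since $x\in\mathcal C_\delta$, we have $\|y^{t+1}-x^t\|_1\le k_t$, and so $\|y^{t+1}-x\|_1\le2k_t$. If $k_t=0$, then $k_{t+1}=0$. Otherwise apply Proposition \ref{prop:local}, part 1, with $k=2k_t$, together with \eqref{eq:feasible}. Either $\|y^{t+1}-x\|_2^2<k_t/8$, and then $k_{t+1}\le k_t/2$. Or $k_t\le C\delta^2$, and then $k_{t+1}\le8k_t\le C\delta^2$. In all cases
\[
k_{t+1}\le\max(k_t/2,\ C\delta^2).
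\]
For $c$ small this is again at most $\alpha_0N/2$, and induction gives $k_t\le\max(2^{-t}k_0,C\delta^2)$. If $t\ge\log_2N$, the first term is less than $1$. Since $k_t$ is an integer, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:free}}\label{sec:free}

Part 2 is proved in Appendix \ref{app:coprime}. Let $z$ and $\phi$ be as in part 1. Put $X=\sum_{j\in\Lambda}x_j\delta_j$, and write $\check\mu$ for the reflection of a measure $\mu$. The next lemma is a version for measures of the criterion in \cite{HLO}.

\begin{lemma}\label{lem:factor}
Let $\mu$ be a finite real measure on $\overline\Omega$ with $\hat\phi\,\im(\hat z\bar{\hat\mu})=0$. Then $\mu=X*\nu$ for an even measure $\nu$ supported in $[-\frac12,\frac12]$.
\end{lemma}

\begin{proof}
The real analytic function $\im(\hat X\bar{\hat\mu})$ vanishes on an interval, and hence everywhere. Thus $X*\check\mu=\check X*\mu$. Since $p$ and $p^*$ are coprime, there are finitely supported real measures $A_1,A_2$ with $A_1*X+A_2*\check X=\delta_0$. Therefore $\mu=X*\nu$, where $\nu=A_1*\mu+A_2*\check\mu$ has compact support. The function $|\hat X|^2\bar{\hat\nu}$ is real, so $\nu$ is even. Near the right end of its support, $\mu$ coincides with $\nu$ translated by $(n-1)/2$. This gives the bound on $\supp\nu$.
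\end{proof}

In this factorisation, the restriction of $\nu$ to $[-\frac12,\frac12)$ is a translate of the restriction of $\mu$ to the first module $[-\frac n2,1-\frac n2)$.

\begin{lemma}\label{lem:lip}
Let $m$ be the number of bars of $z$. There is $C'=C'(z,\phi)$ such that
\[
\|u-z\|_{L^1}\le C'\|\psi*u-\phi*z\|_{L^2}
\]
for all $\psi\in\K$ and all $u\in\B$ with at most $m$ bars.
\end{lemma}

\begin{proof}
Otherwise there are $u_i\ne z$ and $\psi_i$ with $\|\psi_i*u_i-\phi*z\|_{L^2}=o(\|u_i-z\|_{L^1})$. Since $\phi*z\ne0$, we have $u_i\ne0$ for large $i$. Moreover
\[
|\hat\phi\,\im(\hat z\,\overline{(\hat u_i-\hat z)})|=|\hat\phi\,\im(\hat z\bar{\hat u}_i)|
\le\|u_i\|_{L^1}\,|\hat\phi\hat z-\hat\psi_i\hat u_i| .
\]
By Fatou's lemma, Lemma \ref{lem:factor} applies to every weak-$*$ limit of $u_i/\|u_i\|_{L^1}$ or of $(u_i-z)/\|u_i-z\|_{L^1}$. Pass to a subsequence along which both converge, the number of bars of $u_i$ is constant, and their endpoints converge.

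The first limit is a probability measure $X*\nu$. By the observation preceding the lemma and by evenness, $\nu\ge0$. The support of $X*\nu$ thus contains a translate of $\supp X$, which has more than $m$ points. So the bars of $u_i$ do not all shrink to points. Hence $u_i\to u$ in $L^1$, where $u\ne0$ has at most $m$ bars and consists of a copy of one set $S\subset[-\frac12,\frac12]$ in each black module of $z$.

Every bar of $z$ contains at least one bar of $u$, and therefore exactly one. Inside a bar of $z$ of width at least $2$, this single bar of $u$ contains two consecutive copies of $S$. It covers a full period, so $S$ is the whole module. Thus $u=z$. For large $i$, the code $u_i$ has exactly $m$ bars, whose endpoints converge to those of $z$.

The second limit is consequently a measure of total variation $1$, carried by the endpoints of the bars of $z$. Write it as $X*\nu'$. It vanishes inside the first module, so $\nu'=a(\delta_{-1/2}+\delta_{1/2})$. It then gives mass $2a$ to the common boundary of two adjacent black modules, which is not an endpoint of a bar. Hence $a=0$, a contradiction.
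\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:free}, part 1.}
We have $F(u,\psi)\le2m-2+\lambda\|\eta\|_{L^2}^2<2m-1$. So $\int_\Omega|u'|\le2m-2$, and $u$ has at most $m$ bars. Also
\[
\|\psi*u-\phi*z\|_{L^2}\le(\sqrt{2m}+1)/\sqrt\lambda .
\]
For $\lambda$ large, Lemma \ref{lem:lip} gives $\|u-z\|_{L^1}<1$. Then $u$ agrees with $z$ on a set of positive measure in every bar and every space of $z$. Hence $u$ has exactly $m$ bars and $\int_\Omega|u'|=2m-2$.

The energy inequality now reads $\|\psi*u-f\|_{L^2}\le\|\eta\|_{L^2}$, and Lemma \ref{lem:lip} yields $\|u-z\|_{L^1}\le2C'\|\eta\|_{L^2}$. If $\eta=0$, then $u=z$, and $\psi=\phi$ as before.\qed

\section{Discussion}

For almost every bar code on a grid, symmetry of the blur is enough information for stable decoding. In the Gaussian case, admitting every symmetric kernel as a competitor costs only a dimensional factor in \eqref{eq:main}, whatever the width of the blur and the size of the code. The reason is inequality \eqref{eq:phase}, which involves no kernel and may be of use in other problems where only the Fourier phase is reliable.

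Several questions remain open. An effective proof of Lemma \ref{lem:rigid} would give explicit constants, which are needed to apply Theorems \ref{thm:main} and \ref{thm:alg} to codes of commercial size. We have not shown that the constant in Theorem \ref{thm:free} can be made independent of the length of the code, even for Gaussian blur. Finally, our arguments use symmetry about a known centre, so they do not cover an unknown grid position or asymmetric motion blur.

\appendix

\section{Proof of Lemma \ref{lem:net}}\label{app:net}

After multiplying $h$ by a unimodular function, we may assume that $\Lambda=\{0,\dots,n-1\}^d$. Both $\Lambda$ and $\Lambda-\Lambda$ embed in the group $(\Z/2n\Z)^d$. For fixed $\theta$, let $a$ and $a'$ be the restrictions of $j\mapsto e^{ij\cdot\theta}$ to these two sets, regarded as functions on the group. Then $e^{ij\cdot\theta}=N^{-1}(a*a')(j)$ for $j\in\Lambda$.

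Expand $N^{-1}a*a'$ in the characters $\chi$ of the group. By the Cauchy--Schwarz inequality, the moduli of the coefficients sum to at most $N^{-1}\|a\|_2\|a'\|_2\le2^{d/2}$. Hence $\W(A)$ lies in the convex hull of the $J=2^{d+2}N$ vectors $\pm A'\re\chi$ and $\pm A'\im\chi$, restricted to $\Lambda$, where $A'=2^{(d+1)/2}A$.

Let $\W_m(A)$ consist of the averages of $m$ of these vectors, with repetition allowed. It has at most $\binom{J+m-1}m\le(e(1+J/m))^m$ elements. Given $w\in\W(A)$, draw $m$ of the vectors independently from a distribution with mean $w$, and let $w'$ be their average. Hoeffding's inequality gives $\Prob(|w_j-w'_j|>t)\le2\exp(-mt^2/(2A'^2))$. Sum over $j$, and choose an outcome for which the number of such indices is at most its mean.\qed

\section{Proof of Theorem \ref{thm:free}, part 2}\label{app:coprime}

Let $x_2,\dots,x_{n-1}$ be independent uniform bits. Whp two adjacent modules are black. Coprimality of $p$ and $p^*$ is a known type of statement in the theory of random polynomials \cite{Kon}, and it follows from the irreducibility theorem in \cite{Kog}. We give a short direct argument, for which no novelty is claimed.

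Let $q$ be the monic greatest common divisor of $p$ and $p^*$, and suppose that it has degree $m\ge1$. It has integer coefficients, $q(0)=\pm1$, and its reversal is $\pm q$. Its reduction modulo $2$ is therefore one of at most $2^{m/2}$ palindromic polynomials of degree $m$ with constant term $1$. Modulo any one of these, the monomials $w,\dots,w^{\min(m,n-2)}$ are linearly independent over $\mathbb F_2$. So each divides $p$ modulo $2$ with probability at most $2^{1-m}$. It follows that $\Prob(\deg q>m_0)\le C2^{-m_0/2}$, uniformly in $n$.

All roots of $p$ have modulus less than $2$. Hence there are only finitely many candidates for $q$ of degree at most $m_0$, independently of $n$. By the Littlewood--Offord inequality, a fixed nonzero complex number is a root of $p$ with probability $O(n^{-1/2})$. Let $n\to\infty$, and then $m_0\to\infty$.\qed

\end{document}
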